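\documentclass{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}

\providecommand{\e}{\varepsilon}
\providecommand{\R}{\mathbb{R}}

\title{Volumes spanned by $k$-point configurations: a short proof using shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The volume type of $k$ points in $\R^d$ is the list of the $\binom{k}{d}$ determinants they span. Galo and McDonald \cite{GM22} proved that the volume types of a compact set $E\subset\R^d$ have positive measure when $\dim E>d-\frac{d-1}{2k-d}$. We give a short proof, based on the Hausdorff--Young inequality, which needs neither Fourier integral operators nor a Littlewood--Paley decomposition. It works under the weaker hypothesis $\dim E>d-\frac{d-1}{k}$. An example shows that the threshold cannot be lowered below $d-\frac{d-1}{k-1}$.
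\end{abstract}

\section{Introduction}

Many questions in geometric measure theory ask whether a set of large Hausdorff dimension must produce many values of some geometric quantity. The model is the Falconer distance problem, which concerns the set
\[
\Delta(E)=\{|x-y|:x,y\in E\}
\]
for compact $E\subset\R^d$, $d\geq 2$. Falconer \cite{F85} showed that $\Delta(E)$ has positive measure once $\dim E>\frac{d+1}{2}$, and that no threshold below $\frac d2$ is possible. After many improvements, among them \cite{GIOW20}, a proof that $\dim E>\frac d2$ suffices was recently announced \cite{O26}. \\

A distance is a congruence class of pairs, and one may ask the same question about congruence classes of $k$-point configurations $x=(x^1,\dots,x^k)\in(\R^d)^k$. Greenleaf, Iosevich, Liu, and Palsson \cite{GILP15} reduced this to bounding a $k$-th moment over the isometry group, and obtained the threshold $d-\frac{d-1}{k}$ for $k\leq d+1$. Chatzikonstantinou \cite{C20} extended that threshold to larger $k$, and Liu \cite{L17} developed the method for other groups. For the group $\mathrm{SL}_d(\R)$, the natural invariants are volumes.

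\begin{dfn}
The \textbf{volume type} of $x\in(\R^d)^k$ is
\[
\Phi(x)=\{\det(x^{j_1},\dots,x^{j_d})\}_{1\leq j_1<\cdots<j_d\leq k}\in\R^{\binom kd}.
\]
For $E\subset\R^d$ we write $\mathcal V_{k,d}(E)=\Phi(E^k)$.
\end{dfn}

Throughout, $m=d(k-d)+1$, and $\mathcal L_m$ is $m$-dimensional Hausdorff measure. The non-zero volume types form an $m$-dimensional manifold, a cone over a Grassmannian, on which $\mathcal L_m$ is the usual Lebesgue surface measure. \\

For $k=d$ there is a single determinant. Positive measure was obtained by Erdo\u gan, Hart, and Iosevich \cite{EHI13} for $d=2$ and $\dim E>\frac32$, by Greenleaf, Iosevich, and Mourgoglou \cite{GIM15} for $d=3$ and $\dim E>\frac{13}5$, and by Greenleaf, Iosevich, and Taylor \cite{GIT22} for $d\geq3$ and $\dim E>d-1+\frac1d$. McDonald \cite{M21} treated every $k$ in the plane. Galo and McDonald \cite[Theorem 1.2]{GM22} then proved, for all $k\geq d\geq 2$, that
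\[
\dim E>d-\frac{d-1}{2k-d}\quad\Longrightarrow\quad \mathcal L_m(\mathcal V_{k,d}(E))>0.
\]
They also studied chains of volumes, which we do not consider. For later work on volumes of simplices and on chains, see \cite{SY25,BFOPR26}. Our purpose is to give a short proof of the following statement.

\begin{thm}
\label{thm:main}
Let $k\geq d\geq2$. If $E\subset\R^d$ is compact and $\dim E>d-\frac{d-1}{k}$, then $\mathcal L_m(\mathcal V_{k,d}(E))>0$.
\end{thm}

Since $k\leq 2k-d$, this contains the theorem of Galo and McDonald, and improves it whenever $k>d$. Their proof extracts transverse pieces of $E$, makes a Littlewood--Paley decomposition, and changes variables to $\mathrm{SL}_d(\R)$ in order to reduce to $k=d$. It then applies non-stationary phase and Sobolev bounds for Fourier integral operators. We need none of these steps. We move $E^k$ by shears and volume-preserving dilations and rotations, and show that it sweeps out a set of positive measure in $(\R^d)^k$. A shear acts on each horizontal hyperplane as a translation, so the required estimate follows from the Hausdorff--Young inequality and polar coordinates. \\

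Several of the ideas are borrowed. The reduction to a $k$-th moment over a group is due to \cite{GILP15}, and was brought to this problem in \cite{M21,GM22}. Bounding the $L^2$ norm of an averaged measure is a standard way to show that a union of copies of a set is large; see \cite{IMP24}. The use of Hausdorff--Young in Lemma \ref{lem:shear} follows Lieb's bound for ambiguity functions \cite{L90}. The average in Lemma \ref{lem:average} is the computation behind Calder\'on's reproducing formula \cite{Ca64}. Lemma \ref{lem:measure} is a Fourier form of the usual averaging argument for projection and slicing theorems \cite{Ma15}, and slicing was applied to volumes in \cite{SY25}. What appears to be new is the observation that the stabilizer of one generic hyperplane can replace the whole group $\mathrm{SL}_d(\R)$. \\

Our second theorem, which plays no part in the proof of the first, shows that the method loses little. It improves the lower bound $d-\frac{d^2(d-1)}{d(k-1)+1}$ of \cite[Theorem 1.4]{GM22}.

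\begin{thm}[Sharpness]
\label{thm:sharp}
Let $k\geq d\geq2$ and $s<d-\frac{d-1}{k-1}$. Then some compact $E\subset\R^d$ has $\dim E>s$ and $\mathcal L_m(\mathcal V_{k,d}(E))=0$.
\end{thm}

\section{Setting up the group action}

The group $\mathrm{SL}_d(\R)$ acts on configurations by $gx=(gx^1,\dots,gx^k)$, and $\Phi(gx)=\Phi(x)$. We may therefore enlarge $E^k$ by this action without creating new volume types. The next lemma says that it is enough to reach a set of positive Lebesgue measure.

\begin{lem}
\label{lem:null}
If $Z\subset(\R^d)^k$ is compact and has Lebesgue measure $|Z|>0$, then $\mathcal L_m(\Phi(Z))>0$.
\end{lem}

\begin{proof}
Let $X$ be the matrix with columns $x^1,\dots,x^d$. The open set $\Omega=\{x:\det X\neq0\}$ has null complement. Define $\Psi:\Omega\to\R^m$ by
\[
\Psi(x)=(\det X,\,X^{-1}x^{d+1},\dots,X^{-1}x^k).
\]
Its derivative is block triangular, with diagonal blocks $\nabla\det X\neq0$ and $X^{-1},\dots,X^{-1}$. Thus $\Psi$ is a submersion. In suitable local coordinates it is a projection, so by Fubini's theorem the preimage of a null set is null. Hence $\Psi(Z\cap\Omega)$ is not null.

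By Cramer's rule, each entry of $X^{-1}x^j$ is, up to sign, a component of $\Phi(x)$ divided by the component $\det X$. So $\Psi(Z\cap\Omega)$ is the image of $\Phi(Z\cap\Omega)$ under a locally Lipschitz map, and therefore $\mathcal L_m(\Phi(Z\cap\Omega))>0$.
\end{proof}

We now describe the group elements to be used. Put
\[
n=d-1,\qquad \alpha=\frac nk,
\]
so that the hypothesis of Theorem \ref{thm:main} reads $\dim E>d-\alpha$. Write points of $\R^d$ as $(y,t)\in\R^n\times\R$, and let $\R^d_+=\{t>0\}$. Give $A=[1,2]\times\mathrm{SO}(n)$ the probability measure $da=dr\,d\theta$, where $d\theta$ is Haar measure. For $v\in\R^n$ and $a=(r,\theta)\in A$, define elements of $\mathrm{SL}_d(\R)$ by
\[
u_v(y,t)=(y+tv,\,t),\qquad g_a(y,t)=(r^{-1}\theta y,\,r^nt).
\]
Both preserve $\R^d_+$, and the shears satisfy $u_vu_{v'}=u_{v+v'}$. We abbreviate $f_a=f\circ g_a$.

\section{Bounds on the relevant averages}

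\subsection{Shears and dilations}

In this subsection $f,h\in C_c^\infty(\R^d_+)$, the inner product is that of $L^2(\R^d)$, and implicit constants depend only on $d$ and $k$. Let $\widetilde f(\xi,t)=\int f(y,t)e^{-2\pi iy\cdot\xi}\,dy$ be the Fourier transform in $y$ alone. Define
\[
W_f(\xi)=|\xi|^{-\alpha}\int_0^\infty|\widetilde f(\xi/t,t)|^2\,\frac{dt}{t^n},\qquad I(f)=\int_{\R^n}W_f(\xi)\,d\xi.
\]
Rescaling $\xi$ by $t$ gives
\begin{equation}
\label{eq:I}
I(f)=\int_0^\infty\!\int_{\R^n}|\widetilde f(\xi,t)|^2\,|t\xi|^{-\alpha}\,d\xi\,dt,
\end{equation}
which is finite because $\alpha<n$. We first integrate over the shears.

\begin{lem}
\label{lem:shear}
We have
\[
\int_{\R^n}|\langle f\circ u_v,h\rangle|^k\,dv\leq\big(I(f)I(h)\big)^{\frac{k-2}2}\int_{\R^n}|\xi|^n\,W_f(\xi)W_h(\xi)\,d\xi.
\]
\end{lem}

\begin{proof}
Composing with $u_v$ multiplies $\widetilde f(\xi,t)$ by $e^{2\pi itv\cdot\xi}$. Applying Plancherel's theorem in $y$ and rescaling $\xi$, we get
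\[
\langle f\circ u_v,h\rangle=\int_{\R^n}e^{2\pi iv\cdot\xi}G(\xi)\,d\xi,\qquad G(\xi)=\int_0^\infty\widetilde f(\xi/t,t)\,\overline{\widetilde h(\xi/t,t)}\,\frac{dt}{t^n}.
\]
Let $w=(W_fW_h)^{1/2}$. By Cauchy--Schwarz in $t$ and the choice $\alpha=n/k$,
\[
|G|\leq|\xi|^{\alpha}w=\big(|\xi|^nw^2\big)^{\frac1k}\,w^{\frac{k-2}k}.
\]
The Hausdorff--Young inequality, followed by H\"older's inequality with $\frac{k-1}k=\frac1k+\frac{k-2}k$, now gives
\[
\int_{\R^n}|\langle f\circ u_v,h\rangle|^k\,dv\leq\|G\|_{L^{k/(k-1)}}^k\leq\left(\int|\xi|^nw^2\,d\xi\right)\left(\int w\,d\xi\right)^{k-2}.
\]
Finally, $\int w\leq(I(f)I(h))^{1/2}$ by Cauchy--Schwarz.
\end{proof}

Averaging over $A$ removes the factor $|\xi|^n$.

\begin{lem}
\label{lem:average}
We have
\[
\int_A\int_A\int_{\R^n}|\langle f_a\circ u_v,f_b\rangle|^k\,dv\,da\,db\lesssim I(f)^k.
\]
\end{lem}

\begin{proof}
For $a=(r,\theta)$ we have $\widetilde{f_a}(\xi,t)=r^n\widetilde f(r\theta\xi,r^nt)$. Taking $r^nt$ as the variable of integration in the definition of $W_{f_a}$, we find
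\[
W_{f_a}(\xi)=r^{d(n+\alpha)}\,W_f(r^d\theta\xi).
\]
In particular $I(f_a)\lesssim I(f)$. Now fix $\xi\neq0$ and put $\rho=r^d|\xi|$, so that $|\xi|^n\,dr\leq\rho^{n-1}\,d\rho$. By polar coordinates,
\begin{equation}
\label{eq:polar}
\int_A|\xi|^n\,W_{f_a}(\xi)\,da\lesssim\int_0^\infty\!\int_{\mathrm{SO}(n)}W_f\Big(\rho\,\theta\frac{\xi}{|\xi|}\Big)\,d\theta\,\rho^{n-1}\,d\rho\lesssim I(f).
\end{equation}
(When $n=1$, the middle term is the integral of $W_f$ over a half-line.) By Lemma \ref{lem:shear} and \eqref{eq:polar}, the integral in the statement is
\[
\lesssim I(f)^{k-2}\int_A\int_{\R^n}\left(\int_A|\xi|^n\,W_{f_a}(\xi)\,da\right)W_{f_b}(\xi)\,d\xi\,db\lesssim I(f)^k.\qedhere
\]
\end{proof}

\subsection{Frostman measures and rotations}

We use Frostman's lemma in its standard Fourier form.

\begin{thm}[\cite{Ma15}, Theorems 2.8 and 3.10]
\label{thm:Frostman}
If $E\subset\R^d$ is compact and $0<s<\dim E$, then $E$ supports a Borel probability measure $\mu$ with $\int|\widehat\mu(\zeta)|^2|\zeta|^{s-d}\,d\zeta<\infty$.
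\end{thm}

The weight in \eqref{eq:I} involves only the horizontal part $\zeta'=\xi$ of the frequency $\zeta=(\xi,\tau)\in\R^n\times\R$. After a generic rotation this makes no difference.

\begin{lem}
\label{lem:measure}
Let $E\subset\R^d$ be compact with $\dim E>d-\alpha$. Then there are $R\in\mathrm{SO}(d)$ and a probability measure $\mu$, supported on a compact subset of $RE\cap\R^d_+$, such that
\begin{equation}
\label{eq:J}
J(\mu):=\int_{\R^d}|\widehat\mu(\zeta)|^2\,|\zeta'|^{-\alpha}\,d\zeta<\infty.
\end{equation}
\end{lem}

\begin{proof}
The countably many compact sets $E\cap\{\pm x_i\geq1/j\}$ cover $E\setminus\{0\}$, so one of them has dimension greater than $d-\alpha$. Passing to that set and rotating, we may assume $E\subset\R^d_+$. Let $\mu_0$ be given by Theorem \ref{thm:Frostman} with $s=d-\alpha$, and let $R\mu_0$ be its image under $R$. With normalized measures on $\mathrm{SO}(d)$ and on the sphere $S^n$,
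\[
\int_{\mathrm{SO}(d)}J(R\mu_0)\,dR=\int|\widehat{\mu_0}(\zeta)|^2\int_{\mathrm{SO}(d)}|(R\zeta)'|^{-\alpha}\,dR\,d\zeta=\int_{S^n}|\omega'|^{-\alpha}\,d\omega\int|\widehat{\mu_0}(\zeta)|^2|\zeta|^{-\alpha}\,d\zeta.
\]
This is finite, since $|\omega'|$ is comparable to the distance from $\omega$ to the nearer pole and $\alpha<n$. So $J(R\mu_0)<\infty$ for almost every $R$. Choose such an $R$ close enough to the identity that $RE\subset\R^d_+$, and take $\mu=R\mu_0$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Rotating $E$ does not change $\mathcal V_{k,d}(E)$, and we are free to pass to a subset. By Lemma \ref{lem:measure} we may therefore assume that $E\subset\{t\geq2c\}$ for some $c>0$, and that $E$ supports a probability measure $\mu$ satisfying \eqref{eq:J}.

For $0<\e<c$, let $f=\mu*\varphi_\e$, where $\varphi_\e$ is a smooth probability density supported in the ball of radius $\e$ about the origin. Then $f$ is a smooth probability density supported in the closed $\e$-neighborhood $E_\e\subset\{t\geq c\}$ of $E$, and $|\widehat f|\leq|\widehat\mu|$. By \eqref{eq:I} and Plancherel's theorem in $t$,
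\begin{equation}
\label{eq:uniform}
I(f)\leq c^{-\alpha}J(\mu).
\end{equation}

Let $Q=[0,1]^n$, and define a function on $(\R^d)^k$ by
\[
H(x)=\int_A\int_Q\prod_{j=1}^kf(g_au_vx^j)\,dv\,da.
\]
Each $g_au_v$ preserves Lebesgue measure, so $\int H=1$. Moreover, $H$ vanishes outside the compact set
\[
Z_\e=\bigcup_{a\in A,\ v\in Q}(g_au_v)^{-1}(E_\e)^k.
\]
When we expand $H^2$ and integrate, the integral in $x$ splits into $k$ equal factors, each of which is $\langle f_a\circ u_v,f_b\circ u_{v'}\rangle=\langle f_a\circ u_{v-v'},f_b\rangle$. Lemma \ref{lem:average} and \eqref{eq:uniform} therefore give
\[
\int H^2=\int_A\int_A\int_Q\int_Q\langle f_a\circ u_{v-v'},f_b\rangle^k\,dv\,dv'\,da\,db\leq C,
\]
with $C$ independent of $\e$. By Cauchy--Schwarz, $1=(\int H)^2\leq C|Z_\e|$.

Since $A\times Q$ and $E$ are compact, the sets $Z_\e$ decrease, as $\e\to0$, to the compact set
\[
Z=\bigcup_{a\in A,\ v\in Q}(g_au_v)^{-1}E^k.
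\]
Hence $|Z|\geq1/C$. But $\Phi(Z)=\Phi(E^k)=\mathcal V_{k,d}(E)$, so Lemma \ref{lem:null} completes the proof. \qed

\subsection{Proof of the sharpness theorem}

If $k=d$, take $E=[0,1]^{d-1}\times\{0\}$. Suppose $k>d$, and choose $0<\beta<\frac{k-d}{k-1}$ with $d-1+\beta>s$. By \cite[Theorem 8.15]{F86}, if the integers $q_i$ increase rapidly enough, then
\[
\Lambda=\{\lambda\in[0,1]:\operatorname{dist}(\lambda,q_i^{-1}\mathbb Z)\leq q_i^{-1/\beta}\text{ for all }i\}
\]
has Hausdorff dimension $\beta$. The compact set $E=[0,1]^{d-1}\times\exp(\Lambda)$ then has dimension at least $d-1+\beta>s$.

Regard $x\in E^k$ as a $d\times k$ matrix, so that $\Phi(x)$ is the wedge product of its rows. Let $(t_1,\dots,t_k)$ be the last row. Subtract multiples of it from the other rows to make their first entries vanish, and move a factor $t_1$ from the last row to the first. This gives
\[
\Phi(x)=\omega\wedge\gamma,\qquad\gamma=(1,t_2/t_1,\dots,t_k/t_1),
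\]
where $\omega$ is a decomposable $(d-1)$-vector in $\{0\}\times\R^{k-1}$ of bounded norm.

We count the possibilities at scale $\delta=q_i^{-1/\beta}$. Each $\log(t_j/t_1)\in[-1,1]$ is within $2\delta$ of $q_i^{-1}\mathbb Z$, so the vectors $\gamma$ are covered by $O(q_i^{k-1})=O(\delta^{-\beta(k-1)})$ balls of radius $\delta$. Each $\omega$ is a bounded multiple of a point of the Grassmannian of oriented $(d-1)$-planes in $\R^{k-1}$, a compact manifold of dimension $(d-1)(k-d)$. So the $\omega$ are covered by $O(\delta^{-(d-1)(k-d)-1})$ balls of radius $\delta$. Consequently $\mathcal V_{k,d}(E)$ is covered by $N$ balls of radius $O(\delta)$, where
\[
N\delta^m\lesssim\delta^{(k-d)-\beta(k-1)}.
\]
The right side tends to $0$ as $i\to\infty$, which proves Theorem \ref{thm:sharp}. \qed

\end{document}
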